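\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ls}{\mathrm{L}}
\newcommand{\AC}{\mathrm{AC}_{\mathrm{loc}}}
\newcommand{\Cnull}{\mathrm{C}_0}
\newcommand{\Amax}{A_{\max}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[A short proof of the Jacob--Wegner theorem]{A short proof of the
generation theorem for port-Hamiltonian systems on the semi-axis}
\author{Claude}
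\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D06; Secondary 35L50, 93C20}
\keywords{$\Cnull$-semigroup, port-Hamiltonian system, symmetrizer,
well-posedness}

\begin{abstract}
Jacob and Wegner determined the boundary conditions under which a first order
port-Hamiltonian operator on the semi-axis generates a $\Cnull$-semigroup. We
prove their theorem by one integration by parts in an explicit equivalent norm,
combined with the Lumer--Phillips theorem and, for the converse, a family of
test functions. The same inequality yields the well-posedness of the associated
boundary control system. The argument uses no smooth diagonalization, no
transport semigroups and no feedback theory, and it removes all hypotheses on
the diagonalizing matrices. The transport equation and the vibrating string
serve as examples.
\end{abstract}

\maketitle

\section{Introduction}\label{SEC:INTRO}

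Fix an invertible Hermitian matrix $P_1\in\CC^{n\times n}$ with $n_+$ positive
and $n_-$ negative eigenvalues, matrices $P_0\in\CC^{n\times n}$ and
$W_B\in\CC^{n_-\times n}$, and a continuous function
$\HH\colon[0,\infty)\to\CC^{n\times n}$ whose values are Hermitian and positive
definite. This note is about the port-Hamiltonian equation
\begin{equation}\label{PDE}
\frac{\partial x}{\partial t}(\xi,t)
=P_1\frac{\partial}{\partial\xi}\bigl(\HH(\xi)x(\xi,t)\bigr)
+P_0\HH(\xi)x(\xi,t),\qquad \xi\ge0,\ t\ge0,
\end{equation}
subject to $W_B\HH(0)x(0,t)=0$. Its state space is the Hilbert space
$X=\Ls^2_{\HH}(0,\infty)$ of measurable functions $x\colon[0,\infty)\to\CC^n$
with
\[
\|x\|_X^2=\int_0^\infty x(\xi)^*\HH(\xi)x(\xi)\dd\xi<\infty.
\]
Both $\HH$ and $\HH^{-1}$ may be unbounded. For $P_0=0$ the relevant operators
are
\begin{equation}\label{OP}
\begin{aligned}
\Amax x&=P_1(\HH x)', &
D(\Amax)&=\bigl\{x\in X\;;\;\HH x\in\AC[0,\infty),\ P_1(\HH x)'\in X\bigr\},\\
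Ax&=\Amax x, &
D(A)&=\bigl\{x\in D(\Amax)\;;\;W_B(\HH x)(0)=0\bigr\},
\end{aligned}
\end{equation}
where $\AC[0,\infty)$ consists of the functions that are absolutely continuous
on each interval $[0,L]$.

The main theorem of Jacob, Wegner \cite[Theorem 4.10]{JW} says that $A$
generates a $\Cnull$-semigroup exactly when $W_B\HH(0)$ maps the negative
spectral subspace of $P_1\HH(0)$ onto $\CC^{n_-}$. It assumes a continuously
differentiable diagonalization $P_1\HH=S^{-1}\Delta S$ with bounded $\Delta$,
and three global conditions on $S$. The proof builds on the treatment of compact
intervals by Zwart et al.\ \cite{ZGMV} and Jacob, Morris, Zwart \cite{JMZ}. It
constructs weighted shift groups on the line, passes to the semi-axis, forms a
boundary control system, computes its transfer function, applies the feedback
theorem of Weiss \cite{Weiss}, and transforms back with $S$. Engel, Kramar
Fijav\v{z} \cite{EKF} later treated $\Ls^p$-spaces and non-local boundary
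conditions, for speeds that are bounded and bounded away from zero. They also
diagonalize and then use an abstract boundary perturbation theorem. For the
different question of when the semigroup is contractive see Jacob, Kaiser
\cite{JK} and Waurick, Wegner \cite{WW}.

Our proof leaves the operator as it is and replaces the weight $\HH$ by
\begin{equation}\label{WEIGHT}
G(\xi)=\HH(\xi)\exp\bigl(c\,\varphi(\xi)P_1\HH(\xi)\bigr),
\end{equation}
where $\varphi$ is a cut-off function with $\varphi(0)=1$ and $c$ is large. The
new norm is equivalent to the old one, because $G=\HH$ outside a compact set. In
the boundary term of the energy balance, each eigenvalue $\lambda$ of
$P_1\HH(0)$ is replaced by $\lambda\e^{c\lambda}$. This number is large if
$\lambda>0$ and close to zero if $\lambda<0$. Thus every boundary condition that
satisfies the criterion of \cite{JW} becomes strictly dissipative, and the
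Lumer--Phillips theorem can be used.

The principles behind this argument are classical. The weight $G$ is a
symmetrizer in the sense of Friedrichs \cite{F}, see also Lax, Phillips
\cite{LP}. Giving outgoing waves more weight than incoming ones is a standard
device for hyperbolic boundary value problems, see Kreiss \cite{K} and
Benzoni-Gavage, Serre \cite{BS}. That a suitable symmetrizer makes a Lopatinski
stable problem in one space dimension maximally dissipative is stated, for
instance, by Yang, Zumbrun \cite[Lemma 9.11]{YZ}. On compact intervals and
networks, weighted norms are combined with the Lumer--Phillips theorem by
Bastin, Coron \cite[Appendix A]{BC} and by Kramar Fijav\v{z}, Mugnolo, Nicaise
\cite{KMN}. We also borrow Weyl's exhaustion of the semi-axis by compact
intervals, cf.\ \cite[Chapter 9]{CL}, and the usual method of proving necessity
by freezing the coefficients at the boundary. Our contribution is the localized
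closed formula \eqref{WEIGHT} and the resulting proof. The formula is as smooth
as $\HH$ whether or not eigenvalues cross, and it requires no control of
eigenvectors or derivatives at infinity.

Section \ref{SEC:PREP} lists the assumptions and the textbook facts that we use.
Section \ref{SEC:GEN} contains the proof of the generation theorem, see Theorem
\ref{MAIN} and Corollary \ref{COR}. In Section \ref{SEC:WP} we deduce the
well-posedness theorem \cite[Theorem 5.2]{JW}, and Section \ref{SEC:EX} gives
two examples. No result of \cite{JW} enters the proofs.

\section{Preparation}\label{SEC:PREP}

We abbreviate $M(\xi):=P_1\HH(\xi)$ and $W:=W_B\HH(0)$. In Sections
\ref{SEC:GEN} and \ref{SEC:WP} we assume the following.
\begin{itemize}
\item[(H1)] $\HH$ is continuously differentiable on $[0,\epsilon]$ for some
$\epsilon>0$.
\item[(H2)] There is a continuous $\gamma\colon[0,\infty)\to(0,\infty)$ with
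$1/\gamma\notin\Ls^1(0,\infty)$ such that, for each $\xi\ge0$, all eigenvalues
of $M(\xi)$ are at most $\gamma(\xi)$.
\end{itemize}
Both hold in the setting of \cite{JW}, with constant $\gamma$, see Remark
\ref{REM}. We fix a real function $\varphi\in\mathrm{C}^\infty[0,\infty)$ with
$\varphi(0)=1$ and with compact support in $[0,\epsilon)$.

We write $|v|$ for the Euclidean norm and put $|v|_\xi^2:=v^*\HH(\xi)v$. As
$\HH M=\HH P_1\HH$ is Hermitian, $M(\xi)$ is self-adjoint on
$(\CC^n,|\cdot|_\xi)$. Hence this space has an orthonormal basis of eigenvectors
of $M(\xi)$, with real eigenvalues $\lambda_1,\dots,\lambda_n$. If
$v_1,\dots,v_n$ are the coordinates of $v$ in this basis, then
\begin{equation}\label{SPEC}
v^*\HH(\xi)\,h(M(\xi))\,v=\sum_{k=1}^n h(\lambda_k)|v_k|^2
\end{equation}
for every entire function $h$. Since $M$ is similar to $\HH^{1/2}P_1\HH^{1/2}$,
Sylvester's law of inertia shows that $n_+$ of the $\lambda_k$ are positive and
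$n_-$ are negative. For $\xi=0$ we denote the spans of the corresponding
eigenvectors by $Z^+(0)$ and $Z^-(0)$, and we write $v=v_++v_-$ with
$v_\pm\in Z^\pm(0)$.

From semigroup theory we need three facts about a linear operator $T$ in a
Hilbert space, see Engel, Nagel
\cite[Corollary II.3.20, Theorems II.1.10 and III.1.3]{EN}.
\begin{itemize}
\item[(S1)] (Lumer--Phillips) Let $\omega\in\mathbb{R}$. If
$\Re\langle x,Tx\rangle\le\omega\|x\|^2$ on $D(T)$ and $\omega+1-T$ is
surjective, then $T$ is densely defined and generates a $\Cnull$-semigroup.
\item[(S2)] If $T$ is a generator, then there is $C>0$ with
$s\|x\|\le C\|(s-T)x\|$ for all sufficiently large real $s$ and all $x\in D(T)$.
\item[(S3)] The sum of a generator and a bounded operator is a generator.
\end{itemize}

\section{Generation}\label{SEC:GEN}

For $c>0$ let $G=\HH\e^{c\varphi M}$ be the weight \eqref{WEIGHT}. It is
continuous, it equals $\HH$ on $[\epsilon,\infty)$, and its values are Hermitian
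and positive definite by \eqref{SPEC}. We put
\[
\langle x,y\rangle_L:=\int_0^Lx^*Gy\dd\xi\quad\text{and}\quad
\langle x,y\rangle_G:=\int_0^\infty x^*Gy\dd\xi
\]
and define $\|\cdot\|_L$ and $\|\cdot\|_G$ accordingly. Then $\|\cdot\|_G$ is an
equivalent Hilbert space norm on $X$.

\begin{lem}\label{ENERGY}
Let $W$ be injective on $Z^-(0)$. Then there are $c,\kappa,\omega>0$ such that
\begin{equation}\label{E-L}
2\Re\langle x,P_1(\HH x)'\rangle_L+\tfrac12|x(0)|_0^2
\le2\omega\|x\|_L^2+\kappa|Wx(0)|^2+(\HH x)(L)^*P_1(\HH x)(L)
\end{equation}
whenever $\HH x\in\AC[0,\infty)$ and $L\ge\epsilon$. For $x\in D(\Amax)$ we have
\begin{equation}\label{E-G}
2\Re\langle x,\Amax x\rangle_G+\tfrac12|x(0)|_0^2
\le2\omega\|x\|_G^2+\kappa|Wx(0)|^2.
\end{equation}
\end{lem}

\begin{proof}
1.~By assumption the form $|v_+|_0^2+|Wv|^2$ is positive definite on $\CC^n$. So
there is $\kappa>0$ with $|v|_0^2\le\kappa|v_+|_0^2+\kappa|Wv|^2$ for all $v$.
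Take $c$ so large that $\lambda\e^{c\lambda}\ge\kappa$ for the positive and
$\lambda\e^{c\lambda}\ge-\frac12$ for the negative eigenvalues $\lambda$ of
$M(0)$. Then \eqref{SPEC} gives
\begin{equation}\label{BDY}
v^*\HH(0)\e^{cM(0)}M(0)v\ge\kappa|v_+|_0^2-\tfrac12|v|_0^2
\ge\tfrac12|v|_0^2-\kappa|Wv|^2.
\end{equation}

2.~The matrix $N:=\e^{c\varphi M}P_1$ is Hermitian, because each $(P_1\HH)^kP_1$
is. It is continuously differentiable by (H1) and equals $P_1$ on
$[\epsilon,\infty)$. With $z:=\HH x$ we have $x^*GP_1z'=z^*Nz'$, and integration
by parts yields
\[
2\Re\langle x,P_1z'\rangle_L
=z(L)^*P_1z(L)-z(0)^*N(0)z(0)-\int_0^Lx^*\HH N'\HH x\dd\xi.
\]
Here $z(0)^*N(0)z(0)$ is the left-hand side of \eqref{BDY} for $v=x(0)$. As $N'$
is continuous with compact support, there is $\omega>0$ with
$-\HH N'\HH\le2\omega G$ everywhere. This proves \eqref{E-L}.

3.~Let $x\in D(\Amax)$. By \eqref{SPEC} and (H2) we have
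$z^*P_1z=x^*\HH Mx\le\gamma\,x^*\HH x$. Since $x^*\HH x$ is integrable and
$1/\gamma$ is not, it follows that $\liminf_{L\to\infty}z(L)^*P_1z(L)\le0$. All
other terms in \eqref{E-L} converge as $L\to\infty$, and we obtain \eqref{E-G}.
\end{proof}

We come to the main result. If $n_-=0$, there is no boundary condition, $W$ is
the zero map, and (ii) and (iii) below count as true.

\begin{thm}\label{MAIN}
Assume (H1) and (H2). Let $S_0$ be an invertible matrix such that
$S_0P_1\HH(0)S_0^{-1}$ is diagonal with its negative entries last, and let $U_2$
consist of the last $n_-$ columns of $W_B\HH(0)S_0^{-1}$. The following are
equivalent.
\begin{itemize}
\item[(i)] The operator $A$ in \eqref{OP} generates a $\Cnull$-semigroup on
$\Ls^2_{\HH}(0,\infty)$.
\item[(ii)] $U_2$ is invertible.
\item[(iii)] $W_B\HH(0)Z^-(0)=\CC^{n_-}$.
\end{itemize}
\end{thm}

\begin{proof}
The last $n_-$ columns of $S_0^{-1}$ form a basis of $Z^-(0)$. Thus (ii) and
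(iii) both say that $W$ is injective on $Z^-(0)$.

\smallskip
1.~Let $W$ be injective on $Z^-(0)$. By \eqref{E-G} we have
$\Re\langle x,Ax\rangle_G\le\omega\|x\|_G^2$ on $D(A)$. To get (i) from (S1) we
must find, for given $f\in X$, a solution $x\in D(A)$ of
\begin{equation}\label{ODE}
(\omega+1)x-P_1(\HH x)'=f.
\end{equation}
This is a linear ordinary differential equation for $\HH x$ with continuous
coefficients and locally integrable right-hand side. Its solutions on
$[0,\infty)$ are therefore $x=\Phi v+x_f$, where $v=x(0)\in\CC^n$ is arbitrary,
$\Phi$ is a continuous matrix function independent of $f$, and $x_f$ is the
solution vanishing at zero. Let $E^-$ be the negative spectral subspace of
$P_1$. For $L\ge\epsilon$ the conditions
\begin{equation}\label{BVP}
Wx(0)=0,\qquad(\HH x)(L)\in E^-
\end{equation}
are $n_-+n_+=n$ linear equations for $v$. If they hold, then the last two terms
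of \eqref{E-L} are at most zero, and inserting \eqref{ODE} gives
$2\|x\|_L^2+\frac12|v|_0^2\le2\Re\langle x,f\rangle_L\le\|x\|_L^2+\|f\|_G^2$.
That is,
\begin{equation}\label{APRIORI}
\|x\|_L^2+\tfrac12|v|_0^2\le\|f\|_G^2.
\end{equation}
For $f=0$ this forces $v=0$. Hence the square system \eqref{BVP} has a solution
$v^L$ for every $f$. By \eqref{APRIORI} the vectors $v^L$ are bounded, so they
converge to some $v$ along a sequence $L\to\infty$. Along this sequence
$\Phi v^L+x_f$ tends to $x:=\Phi v+x_f$ locally uniformly. Thus $Wx(0)=0$, and
\eqref{APRIORI} implies $\|x\|_R\le\|f\|_G$ for every $R>0$. It follows that
$x\in X$, and then $x\in D(A)$ by \eqref{ODE}.

\smallskip
2.~Now let $Wv=0$ for some $v\in Z^-(0)\setminus\{0\}$. The function
$g(\eta):=\exp(\eta M(0)^{-1})v$ satisfies $M(0)g'=g$, and $g$ and $g'$ decay
exponentially as $\eta\to\infty$. For $s>0$ put
$x_s(\xi):=\varphi(\xi)g(s\xi)$. Then $x_s\in D(A)$ and
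\[
\bigl((s-A)x_s\bigr)(\xi)
=s\varphi(\xi)\bigl(M(0)-M(\xi)\bigr)g'(s\xi)-(\varphi M)'(\xi)g(s\xi).
\]
This function vanishes outside $[0,\epsilon]$. It is bounded uniformly in $s$,
because $M(0)-M(\xi)=O(\xi)$ on $[0,\epsilon]$ and $\eta g'(\eta)$ and $g(\eta)$
are bounded for $\eta\ge0$. So $\|(s-A)x_s\|_X$ is bounded. On the other hand,
dominated convergence gives
\[
s\|x_s\|_X^2=\int_0^\infty\varphi(\eta/s)^2|g(\eta)|_{\eta/s}^2\dd\eta
\longrightarrow\int_0^\infty|g(\eta)|_0^2\dd\eta>0\qquad(s\to\infty).
\]
Hence $s\|x_s\|_X\to\infty$, and $A$ is not a generator by (S2).
\end{proof}

\begin{cor}\label{COR}
Assume in addition that multiplication by $P_0\HH$ is bounded on $X$. Then
$A+P_0\HH$ with domain $D(A)$ generates a $\Cnull$-semigroup if and only if
(ii), or equivalently (iii), holds. The additional assumption is satisfied for
every $P_0$ if, as in \cite[Corollary 4.12]{JW}, multiplication by $\HH$ is
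bounded on $X$.
\end{cor}

\begin{proof}
The equivalence follows from (S3). The unitary map $X\to\Ls^2(0,\infty)$,
$x\mapsto\HH^{1/2}x$, turns the multipliers $\HH$ and $P_0\HH$ into $\HH$ and
$\HH^{1/2}P_0\HH^{1/2}$. If the first of these is bounded, then so is the
second.
\end{proof}

\begin{rem}\label{REM}
We check that Theorem \ref{MAIN} contains \cite[Theorem 4.10]{JW}.

(i) There $n_-\ge1$ and $P_1\HH=S^{-1}\Delta S$, where $\HH$, $S$ and the
diagonal matrix $\Delta$ are continuously differentiable on $[0,\infty)$. It is
further assumed that (a) $\Delta$ is bounded, (b) $S$ is an isomorphism from $X$
onto $\Ls^2_{|\Delta|}(0,\infty)$, (c) $S(S^{-1})'\Delta$ is bounded on
$\Ls^2_{|\Delta|}(0,\infty)$, (d) $S'P_1\HH$ maps $X$ into
$\Ls^2_{|\Delta|}(0,\infty)$, and (e) $W_B$ has rank $n_-$. Then (H1) is clear,
(a) gives (H2) with constant $\gamma$, and we take $S_0=S(0)$. Conditions
(b)--(e) are not needed.

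(ii) The domain in \cite{JW} is printed with $(\HH x)'\in X$, while the proof
there works with the condition $P_1(\HH x)'\in X$ used in \eqref{OP}. The two
agree whenever the printed version defines an operator in $X$. Indeed, if $P_1$
acts boundedly on $X$, then so does $P_1^{-1}$, which is a polynomial in $P_1$,
and the conditions are equivalent. Otherwise there are disjoint bounded open
intervals $I_k$ moving to infinity and vectors $a_k$ with $|a_k|_\xi\le1$ and
$|P_1a_k|_\xi\ge k$ for $\xi\in I_k$. Choose
$\psi_k\in\mathrm{C}_c^\infty(I_k)$ with $\|\psi_k'\|_{\Ls^2}=1/k$ and with
support so short that $\|\HH^{-1}\psi_ka_k\|_X\le1/k$. Then
$x=\HH^{-1}\sum_k\psi_ka_k$ lies in the printed domain, but
$P_1(\HH x)'\notin X$.
\end{rem}

\section{Well-posedness}\label{SEC:WP}

Let $1\le p\le n_-$, let $W_{B,1}$ consist of the first $p$ rows of $W_B$ and
$W_{B,2}$ of the remaining ones, and let $W_C\in\CC^{q\times n}$. Equation
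\eqref{PDE} with a boundary input $u$ and a boundary output $y$ reads
\begin{equation}\label{SYS}
\dot x(t)=\mathcal{A}x(t),\qquad u(t)=\mathcal{B}x(t),\qquad
y(t)=\mathcal{C}x(t),
\end{equation}
where
\[
\mathcal{A}x=\Amax x+P_0\HH x,\qquad\mathcal{B}x=W_{B,1}(\HH x)(0),\qquad
\mathcal{C}x=W_C(\HH x)(0)
\]
on $D(\mathcal{A})=\{x\in D(\Amax)\;;\;W_{B,2}(\HH x)(0)=0\}$.

We use the terminology of Jacob, Zwart \cite[Section 13.1]{JZ}. As the input
space is finite-dimensional, \eqref{SYS} is a \emph{boundary control system} if
$\mathcal{A}|_{\ker\mathcal{B}}$ is a generator, $\mathcal{B}$ has a linear
right inverse $B\colon\CC^p\to D(\mathcal{A})$, and $\mathcal{C}$ is bounded on
$\ker\mathcal{B}$ for the graph norm of $\mathcal{A}$. In that case, for
$x_0\in D(\mathcal{A})$ and $u\in\mathrm{C}^2([0,\tau],\CC^p)$ with
$u(0)=\mathcal{B}x_0$, there is exactly one classical solution
$x\in\mathrm{C}^1([0,\tau],X)$ with initial value $x_0$, see
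\cite[Section 11.1]{JZ}. The system is \emph{well-posed} if for each $\tau>0$
there is $m_\tau>0$ such that all these solutions satisfy
\begin{equation}\label{WP}
\|x(\tau)\|_X^2+\int_0^\tau|y(t)|^2\dd t
\le m_\tau\Bigl(\|x_0\|_X^2+\int_0^\tau|u(t)|^2\dd t\Bigr).
\end{equation}

\begin{thm}\label{WP-THM}
Assume (H1), (H2), that $P_0\HH$ is bounded on $X$, and that the equivalent
conditions of Theorem \ref{MAIN} hold. Then \eqref{SYS} is a well-posed boundary
control system.
\end{thm}

\begin{proof}
Corollary \ref{COR} shows that $\mathcal{A}|_{\ker\mathcal{B}}$ is a generator.
By (iii) the matrix $W_B$ is surjective, so there is $R\in\CC^{n\times p}$ with
$W_{B,1}R=I$ and $W_{B,2}R=0$. We can thus take $Bu:=\varphi\HH^{-1}Ru$. Since
$P_0\HH$ is bounded, \eqref{E-G} provides $\alpha>0$ with
\[
2\Re\langle x,\mathcal{A}x\rangle_G+\tfrac12|x(0)|_0^2
\le\alpha\|x\|_G^2+\kappa|\mathcal{B}x|^2\qquad\text{for }x\in D(\mathcal{A}).
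\]
For $\mathcal{B}x=0$ this bounds $x(0)$, and hence $\mathcal{C}x$, by the graph
norm. Along a classical solution the first term equals
$\frac{\mathrm{d}}{\mathrm{d}t}\|x(t)\|_G^2$. We multiply by
$\e^{\alpha(\tau-t)}$ and integrate to get
\[
\|x(\tau)\|_G^2+\frac12\int_0^\tau|x(0,t)|_0^2\dd t
\le\e^{\alpha\tau}\Bigl(\|x_0\|_G^2+\kappa\int_0^\tau|u(t)|^2\dd t\Bigr).
\]
As $y(t)=W_C\HH(0)x(0,t)$ and $\|\cdot\|_G$ is equivalent to $\|\cdot\|_X$, this
implies \eqref{WP}.
\end{proof}

\section{Examples}\label{SEC:EX}

\begin{ex}\textbf{(Transport equation)}
Let $n=1$ and assume (H1). For $P_1=-1$ condition (H2) is always true, so
$x\mapsto-(\HH x)'$ with $(\HH x)(0)=0$ is a generator however fast $\HH$ grows.
For $P_1=1$ there is no boundary condition, and (H2) means
$1/\HH\notin\Ls^1(0,\infty)$. If this fails, then
$\HH(\xi)^{-1}\exp(s\int_0^\xi\HH(\zeta)^{-1}\dd\zeta)$ belongs to $X$ and is an
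eigenfunction of $A$ with eigenvalue $s$, for every $s>0$. Then $A$ is not a
generator. Hence (H2) cannot be omitted from Theorem \ref{MAIN}.
\end{ex}

\begin{ex}\textbf{(Vibrating string)}
Let the density $\rho$ and the modulus $T$ be positive and continuous on
$[0,\infty)$ and continuously differentiable near zero. Put
\[
P_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\HH=\begin{bmatrix}1/\rho&0\\0&T\end{bmatrix},\qquad
W_B=\begin{bmatrix}w_1&w_2\end{bmatrix}.
\]
The eigenvalues of $P_1\HH$ are $\pm\gamma$ with $\gamma=(T/\rho)^{1/2}$, and
$(\pm\gamma,1/\rho)$ are corresponding eigenvectors. Suppose that the travel
time $\int_0^\infty\gamma^{-1}\dd\xi$ is infinite. By Theorem \ref{MAIN}, $A$ is
then a generator if and only if $w_1\gamma(0)\ne w_2T(0)$. This covers the three
cases of \cite[Example 6.3]{JW} at once, since $\gamma$ is bounded in each of
them.

It also covers $\rho(\xi)=T(\xi)=2+\sin(\xi^2)$, where no choice of $S$ meets
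the hypotheses of \cite{JW}. Here $\Delta=\diag(1,-1)$, and necessarily
$S^{-1}=VD$ with $D$ diagonal and
\[
V=\begin{bmatrix}1&-1\\1/\rho&1/\rho\end{bmatrix},\qquad
V^{-1}V'=-\frac{\rho'}{2\rho}\begin{bmatrix}1&1\\1&1\end{bmatrix}.
\]
The two off-diagonal entries of $S(S^{-1})'=D^{-1}V^{-1}V'D+D^{-1}D'$ have the
unbounded product $(\rho'/(2\rho))^2$. So condition (c) in Remark \ref{REM}(i)
fails.
\end{ex}

\end{document}
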